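\documentclass[twocolumn,a4paper,aps,prl,amssymb,amsmath,floatfix]{revtex4}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{T}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{Integer \v{C}ech Cohomology of Projection Tilings from Volumes of Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  An elementary derivation is given of the integer \v{C}ech cohomology of
  canonical projection tilings of dimension and codimension three. It uses
  one Mayer--Vietoris sequence and Stokes' theorem. The 2008 theorem of
  G\"ahler, Hunton and Kellendonk is recovered, except for its formula for the
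  torsion of $H^3$, which is false. Under the hypotheses of that theorem, the
  torsion is shown instead to be the kernel of an explicit volume
  homomorphism. This homomorphism is evaluated by hand for two icosahedral
  tilings. It is non-zero for the Danzer tiling, which is therefore a
  counterexample to the old formula, and it vanishes for the Ammann--Kramer
  tiling.
\end{abstract}

\maketitle

\section{Introduction}

A repetitive tiling determines a compact space $\Omega$, its hull, consisting
of all tilings locally indistinguishable from it. The \v{C}ech cohomology of
$\Omega$ is one of the few invariants of a quasicrystal that can be calculated.
For projection tilings with polyhedral windows, its rational ranks were studied
by Forrest, Hunton and Kellendonk \cite{FHKmem} and by Kalugin \cite{Kal}, who
reduced the problem to the topology of a finite union $A$ of subtori of a
torus. G\"ahler, Hunton and Kellendonk \cite{GHK08} took up the integer groups
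in dimension and codimension three, the case of the icosahedral tilings. They
found the homology of $A$ from a simplicial resolution and a spectral sequence,
and approached the torsion of $H^3(\Omega)$ by comparing rational with finite
coefficients. Their main result, Theorem~2 of \cite{GHK08}, assumes that a
certain cokernel $S_3$ is free. It gives the ranks of all $H^k(\Omega)$, the
freeness of $H^0$ and $H^1$, the torsion of $H^2$, and the formula
\begin{equation}
  \Tors H^3(\Omega)\cong \Tors H_2(A).
  \label{eq:old}
\end{equation}
The same authors later reported errors in their torsion of $H^3$ \cite{GHK13}.
Using a framework of group homology, they obtained there the full cohomology of
the Danzer tiling and partial results for three other icosahedral tilings. More
recently, Gorinov and Zakharov \cite{GZ} have used cosimplicial binomial rings
to build complexes that compute, one prime at a time, the homology of the
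complement of any arrangement of subtori.

Here we give a short proof of the theorem of \cite{GHK08}, as far as it is
true. Formula (\ref{eq:old}) cannot be proved: we check by hand that the Danzer
tiling satisfies the hypotheses and violates it. All the other assertions are
proved, and without the assumption on $S_3$. In place of (\ref{eq:old}) we show
that, for free $S_3$, the torsion of $H^3(\Omega)$ is the kernel of a
homomorphism $v$ on $\Tors H_2(A)$, for which we give a closed formula. No
resolution, spectral sequence or comparison of coefficients is needed. The rank
formula is Kalugin's, and the idea of measuring $3$-chains by their volume is
taken from \cite{GHK08}, where it is applied to cycles. Applied to chains with
boundary, it yields a map of the same kind as the Abel--Jacobi map \cite{Gri}
and the differential characters of \cite{CS}, although we use no result from
those theories.

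\section{Projection Tilings and Singular Tori}

We work in the setting of \cite{GHK08}. The tilings are obtained from a lattice
$\Gamma$ in a space $E=E^\parallel\oplus E^\perp$ with two $3$-dimensional
summands, and the cuts are parametrized by the torus $\T=E/\Gamma$. It is
assumed that the thickened tori formed by the singular cuts can be replaced, up
to homotopy, by a finite union
\[
  A=\bigcup_{\alpha\in I_2}\T^\alpha\subset\T
\]
of affine $4$-tori, with lattices $\Gamma^\alpha\subset\Gamma$. Two distinct
$\T^\alpha$ meet in a disjoint, possibly empty, union of affine $2$-tori. These
are denoted $\T^\theta$, $\theta\in I_1$. Two distinct $\T^\theta$ meet in a
finite set, and the points so obtained form the set $I_0$. A superscript
selects the objects contained in a given torus, as in $I_1^\alpha$,
$I_0^\alpha$, $I_0^\theta$, and the letter $L$ in place of $I$ denotes the
cardinality. We identify $H_k(\T)$ and $H_k(\T^\alpha)$ with the exterior
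powers $\Lambda_k\Gamma$ and $\Lambda_k\Gamma^\alpha$. Throughout, $R$ is $\Z$,
$\Q$ or $\F_p$, and omitted coefficients are integers.

Our starting point is the same as that of \cite{GHK08}:
\begin{equation}
  H^k(\Omega;R)\cong H^k(\T\setminus A;R)\cong H_{6-k}(\T,A;R).
  \label{eq:kal}
\end{equation}
The first isomorphism is due to Kalugin \cite[Sec.~3]{Kal} (see also
\cite[Sec.~4]{GHK13}), and the second is Lefschetz duality. These groups vanish
for $k>3$, since $\Omega$ is locally the product of a Cantor set and $\RR^3$.
Let $S_k(R)$ be the cokernel of $H_{6-k}(A;R)\to H_{6-k}(\T;R)$, and write
$S_k=S_k(\Z)$. The homology sequence of the pair $(\T,A)$ then breaks into
exact pieces
\begin{multline}
  0\to S_k(R)\to H^k(\Omega;R)\xrightarrow{\partial} H_{5-k}(A;R)\\
  \to H_{5-k}(\T;R)\to S_{k+1}(R)\to 0 .
  \label{eq:five}
\end{multline}

\section{Cohomology Computation}

\emph{The homology of $A$.}
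Let $B$ be the union of all $\T^\theta$, and put $B^\alpha=B\cap\T^\alpha$.
Each point of $B$ lies in at least two $4$-tori, so $B^\alpha$ is the union of
the $\T^\theta$ with $\theta\in I_1^\alpha$. Up to homotopy, each of the spaces
$B$ and $B^\alpha$ is a disjoint union of $2$-tori with finitely many arcs
attached. Its homology is thus free and vanishes above degree $2$. In degree
$2$ it has as a basis the classes $[\T^\theta]$ of these tori, which we orient
once and for all.

Triangulate $\T$ so that all the tori are subcomplexes, and consider the
simplicial chains with coefficients in $R$. The sequence
\[
  0\to\bigoplus_\alpha C(B^\alpha)\to C(B)\oplus\bigoplus_\alpha C(\T^\alpha)
  \to C(A)\to0,
\]
with first map $(c_\alpha)\mapsto(-\sum c_\alpha,(c_\alpha))$ and second map
the sum, is exact. Indeed, a simplex of $A$ outside $B$ lies in just one
$\T^\alpha$, while a simplex of $B$ lying in $m$ of them contributes
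$0\to R^m\to R^{m+1}\to R\to0$. On second homology, the first map induces
\[
  d_R:\ \bigoplus_\alpha R^{I_1^\alpha}\longrightarrow
  R^{I_1}\oplus\bigoplus_\alpha\Lambda_2\Gamma^\alpha\otimes R,
\]
which sends $\theta\in I_1^\alpha$ to $(-\theta,[\T^\theta])$. This is the
differential $d^1_{1,2}$ of \cite{GHK08}; we write $d=d_\Z$. The long exact
sequence gives $H_4(A;R)=\bigoplus_\alpha\Lambda_4\Gamma^\alpha\otimes R$ and
\begin{gather*}
  0\to\bigoplus_\alpha\Lambda_3\Gamma^\alpha\otimes R\to H_3(A;R)
  \to\ker d_R\to0,\\
  0\to\coker d_R\to H_2(A;R)\to\bigoplus_\alpha H_1(B^\alpha;R).
\end{gather*}
Submodules of free $R$-modules are free, so both sequences split. In particular
$H_2(A;R)\cong\coker d_R\oplus R^f$ for some $f$. By (\ref{eq:kal}),
$H_j(\T,A;R)=0$ for $j\le2$, so $A$ has the same $H_0$ and $H_1$ as $\T$.

To find $f$ we compute the Euler characteristic $\chi$ of $A$ twice. Tori have
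Euler characteristic zero, so $\chi=\chi(B)-\sum_\alpha\chi(B^\alpha)$, that
is,
\[
  \chi=L_0-\sum_{\theta\in I_1} L_0^\theta
  -\sum_{\alpha\in I_2}\Bigl(L_0^\alpha
  -\sum_{\theta\in I_1^\alpha}L_0^\theta\Bigr).
\]
On the other hand, $\rk\coker d_R-\rk\ker d_R$ equals
$L_1+6L_2-\sum_\alpha L_1^\alpha$, so the ranks of the homology groups give
$\chi=-5+f+3L_2+L_1-\sum_\alpha L_1^\alpha$. We have proved the following,
which is Theorem~1 of \cite{GHK08}.

\begin{theorem}
\label{thm1}
The homology of $A$ is given by $H_0(A;R)=R$, $H_1(A;R)=R^6$ and
\begin{align*}
  H_2(A;R)&\cong\coker d_R\oplus R^f,\\
  H_3(A;R)&\cong\ker d_R\oplus
     \bigoplus_\alpha\Lambda_3\Gamma^\alpha\otimes R,\\
  H_4(A;R)&\cong\bigoplus_\alpha\Lambda_4\Gamma^\alpha\otimes R,
\end{align*}
where $f=\chi+5-3L_2-L_1+\sum_\alpha L_1^\alpha$. All torsion of $H_*(A)$ lies
in $\coker d$.
\end{theorem}

\emph{Ranks, and degrees up to two.}
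The alternating sum of the ranks in (\ref{eq:five}) is zero, which determines
the rank of $H^k(\Omega;R)$. For $k\le2$ the group $H_{5-k}(A)$ is free, so
(\ref{eq:five}) also gives $\Tors H^k(\Omega)=\Tors S_k$. As $A$ has dimension
$4$, the groups $S_0=\Lambda_6\Gamma$ and $S_1=\Lambda_5\Gamma$ are free, and
$S_2=\Lambda_4\Gamma/\sum_\alpha\Lambda_4\Gamma^\alpha$.

\emph{Degree three.}
From now on we use piecewise linear chains, identified under subdivision. The
\emph{volume} of a $3$-chain $c$ in $\T$ is the element
$\vol(c)\in\Lambda_3E$ such that $\int_c\varphi=\varphi(\vol(c))$ for all
constant $3$-forms $\varphi$. By Stokes' theorem it vanishes on boundaries, and
on cycles it is the identification $H_3(\T)=\Lambda_3\Gamma$. The volume of a
chain in $A$ lies in the real span $W\subset\Lambda_3E$ of the lattices
$\Lambda_3\Gamma^\alpha$. Volume therefore induces a homomorphism
\[
  V:\ H^3(\Omega)=H_3(\T,A)\longrightarrow\Lambda_3E/W .
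\]
The key observation is that, for $y\in H_3(\T,A)$,
\begin{equation}
  y\text{ is torsion}\iff\partial y\text{ is torsion and }V(y)=0.
  \label{eq:key}
\end{equation}
The forward implication holds because $V$ takes values in a real vector space.
Conversely, if $\partial y$ is torsion, a non-zero multiple of $y$ is the image
of some $g\in\Lambda_3\Gamma$, and $V(y)=0$ forces $g\in W$. The lattice vector
$g$ is then a rational combination of elements of the
$\Lambda_3\Gamma^\alpha$. Hence a non-zero multiple of $g$ comes from $H_3(A)$,
and $y$ is torsion.

Now let $x\in\Tors H_2(A)$. Since $H_2(\T)$ is free, $x=\partial y$ for some
$y$, which is unique up to the image of $\Lambda_3\Gamma$. We may thus define
\[
  v:\ \Tors H_2(A)\to\frac{\Lambda_3E}{W+\Lambda_3\Gamma},
  \qquad v(x)=V(y).
\]
By (\ref{eq:key}), $y$ can be chosen to be torsion exactly when $v(x)=0$. So
$\partial$ maps $\Tors H^3(\Omega)$ onto $\ker v$, and by (\ref{eq:five}) the
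kernel of this map is $\Tors S_3$.

\emph{A formula for $v$.}
For $p\in E$ and $a,b\in\Gamma$, let $[p;a,b]$ be the parallelogram
$\{p+sa+tb: 0\le s,t\le1\}$. It is a $2$-cycle in $\T$, of class $a\wedge b$.
By Theorem~\ref{thm1}, a torsion class of $H_2(A)$ comes from
$\bigoplus_\alpha H_2(\T^\alpha)$. It is therefore represented by an integer
combination of parallelograms, each lying in some $\T^\alpha$. Fix a basis
$e_1,\dots,e_6$ of $\Gamma$, put $q(a)=\sum_{i<j}a_ia_j\,e_i\wedge e_j$ for
$a=\sum a_ie_i$, and set
\begin{equation}
  h[p;a,b]=p\wedge a\wedge b
  +\tfrac12\bigl(q(a)\wedge b+a\wedge q(b)\bigr).
  \label{eq:h}
\end{equation}
Extend $h$ linearly to formal integer combinations $z$ of parallelograms. We
claim that if $z=\partial c$ in $\T$, then
\begin{equation}
  \vol(c)\equiv h(z)\pmod{\Lambda_3\Gamma}.
  \label{eq:volh}
\end{equation}
Two choices of $c$ differ by a cycle, so it suffices to test one of them. The
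claim holds in three basic cases.
\begin{enumerate}
\item[(a)] The combination $[p;a,b]-[0;a,b]$ bounds a parallelepiped of volume
  $p\wedge a\wedge b$.
\item[(b)] The combination $[0;a,b]+[0;a',b]-[0;a+a',b]$ bounds the prism with
  edge $b$ over the triangle $0,a,a+a'$. Its volume is
  $\frac12a\wedge a'\wedge b$. This agrees with $h$ because
  $q(a+a')\equiv q(a)+q(a')+a\wedge a'$ modulo $2$.
\item[(c)] The combinations $[0;a,b]+[0;b,a]$ and $[0;e_i,e_i]$ are zero as
  chains, and $h$ maps them into $\Lambda_3\Gamma$.
\end{enumerate}
Modulo these, any $z$ reduces to $\sum_{i<j}n_{ij}[0;e_i,e_j]$. If $z$ bounds,
all $n_{ij}$ vanish, since the $e_i\wedge e_j$ are a basis of $H_2(\T)$. Thus
$z$ is an integer combination of the basic cases, and (\ref{eq:volh}) follows.
This completes the proof of the main result.

\begin{theorem}
\label{thm2}
Let $\Omega$ be the hull of a canonical projection tiling of dimension and
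codimension three, with arrangement $A$ as above.
\begin{enumerate}
\item[(i)] For $R=\Z$, $\Q$ or $\F_p$,
\begin{multline*}
  \rk H^k(\Omega;R)=\rk H_{5-k}(A;R)+\rk S_k(R)\\
  +\rk S_{k+1}(R)-\tbinom{6}{k+1}.
\end{multline*}
\item[(ii)] $H^k(\Omega)$ is free for $k\ne2,3$, and
  $\Tors H^2(\Omega)\cong\Tors S_2$.
\item[(iii)] There is an exact sequence
\[
  0\to\Tors S_3\to\Tors H^3(\Omega)\to\ker v\to0 .
\]
If $x\in\Tors H_2(A)$ is represented by a combination $z$ of parallelograms in
the tori $\T^\alpha$, then $v(x)$ is the class of $h(z)$. In particular, if
$S_3$ is free,
\[
  \Tors H^3(\Omega)\cong\ker v\subseteq\Tors H_2(A).
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are all the assertions of Theorem~2 of \cite{GHK08} other
than (\ref{eq:old}). (The rank formula is printed there with $H_{5-k}(A;\Z)$,
which for $R=\F_p$ has to be read as $H_{5-k}(A;\F_p)$.) The torsion groups are
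finite, so (iii) shows that, for free $S_3$, formula (\ref{eq:old}) holds if
and only if $v=0$. If all $\T^\alpha$ pass through the origin, we can take
$p=0$ in (\ref{eq:h}). Then $2v=0$, and (\ref{eq:old}) is correct for the
torsion of odd order.

\section{Results and Discussion}

We now show that both $v\ne0$ and $v=0$ occur. Let $\tau=(1+\sqrt5)/2$ and
$\OO=\Z[\tau]$, and identify $\Gamma$ with its projection to $E^\perp$.
Exterior products are still taken over $\Z$. We write $\eta(a)=a\wedge\tau a$,
so that $\eta(-a)=\eta(a)$, $\eta(\tau a)=-\eta(a)$ and
\begin{equation}
  \eta(a+b)=\eta(a)+\eta(b)+a\wedge\tau b-\tau a\wedge b .
  \label{eq:pol}
\end{equation}

\emph{The Danzer tiling.}
Here $\Gamma$ is the projected $D_6$ lattice, and the singular planes are the
lattice planes perpendicular to the six $5$-fold axes \cite{FHK00}. The lattice
is the $\OO$-span of the $30$ icosahedral roots, which point along the $2$-fold
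axes \cite{CMP}. Three roots $u_1,u_2,u_3$ at mutual angles $36^\circ$ form an
$\OO$-basis. In this basis the $15$ pairs of roots $\pm r$ are, up to
permutation of the coordinates,
\[
  (1,0,0),\quad(\tau,-1,0),\quad(\tau,-\tau,0),\quad(-\tau,1,1),
\]
and the four types account for $3,6,3,3$ pairs. The six tori $\T^\alpha$ are
the kernels of the forms $x_i$ and $x_i+\tau x_j+\tau x_k$, where
$\{i,j,k\}=\{1,2,3\}$. All minors of the $3\times3$ matrix with $1$ on the
diagonal and $\tau$ elsewhere are units, so any three of these forms are a
basis of the dual $\OO$-module. Hence two $4$-tori meet in a single $2$-torus,
and three meet only in the origin. This gives $L_2=6$, $L_1=15$, $L_0=1$,
$L_1^\alpha=5$, $\chi=10$ and $f=12$. The $2$-tori are the parallelograms
$[0;r,\tau r]$, one for each pair $\pm r$, with classes $\eta(r)$.

The roots in $\Gamma^\alpha$ form a regular decagon $(r_k)$, with
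$r_{k+5}=-r_k$ and $\tau r_k=r_{k-1}+r_{k+1}$. Therefore
$\eta(r_k)=r_k\wedge r_{k+1}-r_{k-1}\wedge r_k$, and
\begin{equation}
  \eta(r_0)+\eta(r_1)+\dots+\eta(r_4)=0 .
  \label{eq:pent}
\end{equation}
The roots $u=r_0$ and $w=r_1$ are an $\OO$-basis of $\Gamma^\alpha$, and
$r_2=\tau w-u$, $r_3=\tau(w-u)$. By (\ref{eq:pol}), modulo the $\eta(r_k)$ we
have
\begin{equation}
\begin{gathered}
  u\wedge\tau u\equiv w\wedge\tau w\equiv0,\\
  \tau u\wedge w\equiv u\wedge\tau w,\qquad
  \tau u\wedge\tau w\equiv u\wedge\tau^2w .
\end{gathered}
\label{eq:move}
\end{equation}
So $\Lambda_2\Gamma^\alpha/\langle\eta(r_k)\rangle$ is generated by $u\wedge w$
and $u\wedge\tau w$. The determinant over $\OO$ maps it onto $\OO\cong\Z^2$,
hence isomorphically. The five classes $\eta(r_k)$ thus span a direct summand
of rank $4$, and (\ref{eq:pent}) generates all relations among them.

We can now check the hypothesis on $S_3$. Let $N\subset\Lambda_3\Gamma$ be
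spanned by the elements $\eta(r)\wedge c$, with $r$ a root and $c\in\Gamma$.
Applying (\ref{eq:move}) in the three coordinate planes shows that
$\Lambda_3\Gamma/N$ is generated by $u_1\wedge u_2\wedge u_3$ and
$u_1\wedge u_2\wedge\tau u_3$. The determinant $\det:\Lambda_3\Gamma\to\OO$ is
onto and vanishes on $N$, so
\begin{equation}
  N=\ker\det .
  \label{eq:N}
\end{equation}
Every root lies in two lattices $\Gamma^\alpha$ whose sum is $\Gamma$. Hence
$N\subset\sum_\alpha\Lambda_3\Gamma^\alpha$, which lies in the image of
$H_3(A)$. That image lies in $W$, on which the real linear extension
$\det:\Lambda_3E\to\OO\otimes\RR$ vanishes. The image therefore equals $N$, and
$S_3\cong\Z^2$ is free.

Next, the description of $\Lambda_2\Gamma^\alpha$ gives
\[
  \coker d\cong\OO^6\oplus\Z^{I_1}/\langle\rho_\alpha\rangle,
  \qquad\rho_\alpha=\sum_{\theta\in I_1^\alpha}\theta .
\]
In a rational combination $\sum c_\alpha\rho_\alpha$, the torus
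$\T^\alpha\cap\T^\beta$ has coefficient $c_\alpha+c_\beta$. These coefficients
all vanish only if all $c_\alpha$ do. They are all integers exactly when the
$c_\alpha$ lie all in $\Z$ or all in $\frac12+\Z$. Consequently
$\coker d\cong\Z^{21}\oplus\Z_2$ and $H_2(A)\cong\Z^{33}\oplus\Z_2$. The
element of order two is the sum of all fifteen $2$-tori,
\[
  x=\sum_{\pm r}\,[0;r,\tau r].
\]

To evaluate $v(x)$ we use the $\Z$-basis
$u_1,\tau u_1,u_2,\tau u_2,u_3,\tau u_3$. For $a=\sum\lambda_iu_i$ with
$\lambda_i\in\OO$, the element $q(a)$ equals
$\sum_{i<j}\lambda_iu_i\wedge\lambda_ju_j$ plus multiples of the $\eta(u_i)$.
Hence $\det(q(a)\wedge\tau a)=\tau\lambda_1\lambda_2\lambda_3$ and
$\det(a\wedge q(\tau a))=\tau^2\lambda_1\lambda_2\lambda_3$, which gives
\[
  \det h[0;a,\tau a]=\tfrac12\tau^3\lambda_1\lambda_2\lambda_3 .
\]
Only the three roots of type $(-\tau,1,1)$ contribute, so
$\det h(x)=-\frac32\tau^4\notin\OO$. Since $\det$ maps $W+\Lambda_3\Gamma$ into
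$\OO$, we conclude that $v(x)\ne0$. By Theorem~\ref{thm2}, $H^3(\Omega)$ is
free of rank $33+2-15$. Thus $S_3$ is free and
\[
  H^3(\Omega)\cong\Z^{20},\qquad\Tors H_2(A)\cong\Z_2,
\]
which disproves (\ref{eq:old}). The Danzer cohomology itself is not new, having
been computed in \cite{GHK13}.

The example also locates the faulty step in \cite{GHK08}, namely the claim that
$S_3(\Q)$ and $S_3(\F_p)$ have the same rank when $S_3$ is free. Here
$H^3(\Omega;\F_2)$ has rank $20$ and $H_2(A;\F_2)$ has rank $34$. By
Theorem~\ref{thm2}(i), $S_3(\F_2)$ has rank $1$, whereas $S_3(\Q)$ has rank
$2$.

\emph{The Ammann--Kramer tiling.}
Now $\Gamma=\Z^6$, which contains $D_6$ with index two. In Cartesian
coordinates its basis is
\begin{gather*}
  e_{1,2}=(\pm1,\tau,0),\qquad e_{3,4}=(\tau,0,\pm1),\\
  e_{5,6}=(0,1,\pm\tau).
\end{gather*}
The arrangement consists of $15$ tori through the origin, whose lattices are
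cut out by the mirror planes \cite{Kal}. We take $\det$ in these coordinates,
which only rescales it. Its values on triples of distinct basis vectors are
$\pm2\tau$ and $\pm2\tau^2$, so $\det\Lambda_3\Gamma=2\OO$. Each $2$-fold axis
lies in two mirror planes, so (\ref{eq:N}) shows that $W$ is the whole kernel
of $\det$ on $\Lambda_3E$. Hence $v(x)=0$ if and only if $\det h(z)\in2\OO$,
where $z$ represents $x$.

Write a torsion class $x$ as the image of $(\omega_\alpha)$, with
$\omega_\alpha\in\Lambda_2\Gamma^\alpha$. Then $\sum\omega_\alpha=0$ in
$\Lambda_2\Gamma$. Moreover, each $\omega_\alpha$ is a rational combination of
classes $[\T^\theta]$. The lattices of these tori project to lines in
$E^\perp$, so $\omega_\alpha$ projects to zero in $\Lambda_2E^\perp$.

Consider the mirror plane on which the third coordinate vanishes. Its lattice
has the basis $e_1$, $e_2$, $s=e_3+e_4$, $t=e_5+e_6$. Write
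\begin{align*}
  \omega_\alpha={}&n\,e_1\wedge e_2+(k_1e_1+k_2e_2)\wedge s\\
  &+(l_1e_1+l_2e_2)\wedge t+m\,s\wedge t,
\end{align*}
and put $k=k_1+k_2$, $l=l_1-l_2$. The projected area of $\omega_\alpha$ is
$2(n\tau-k\tau^2+l+2m\tau)$. It vanishes, so $n\equiv k\equiv l$ modulo $2$. On
the parallelograms at the origin with classes $e_1\wedge e_2$,
$e_{1,2}\wedge s$, $e_{1,2}\wedge t$ and $s\wedge t$, formula (\ref{eq:h})
gives $\det h=0$, $\tau^2$, $\mp\tau$ and $-2$. The contribution of
$\omega_\alpha$ to $\det h(z)$ is therefore
\[
  k\tau^2-l\tau-2m\equiv n\pmod{2\OO}.
\]
Let $\iota$ denote contraction with the linear form that takes the value $1$ on
every $e_i$. Then, modulo $2$,
\[
  \iota\omega_\alpha\equiv n(e_1+e_2)+ks+lt\equiv n(e_1+\dots+e_6).
\]
The icosahedral rotations permute the mirror planes transitively and preserve
$\det$. They act on the $e_i$ by signed permutations, so they commute with $q$
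and $\iota$ modulo $2$. Both congruences therefore hold for every $\alpha$,
with some integer $n_\alpha$ in place of $n$. From $\sum\omega_\alpha=0$ it
follows that $\sum n_\alpha$ is even, and hence that $v(x)=0$.

The computer calculation in \cite{GHK08} found for this tiling that $S_3$ is
free, that $\Tors H_2(A)\cong\Z_2$, and that $H^3$ has rank $181$. These data,
which we have not recomputed, do not depend on (\ref{eq:old}). Together with
$v=0$ they give $H^3(\Omega)\cong\Z^{181}\oplus\Z_2$, so that the value
announced in \cite{GHK08} is correct in this case.

Finally, the Danzer arrangement answers a question raised in \cite{GZ}. It is
shown there that $H^*(\T,A;\Q)$ is computed by the Mayer--Vietoris complex
formed from the cohomology groups of the intersections of the tori, and it is
asked whether the same holds over $\Z$. The dual complex splits according to
the degree of the homology of the intersections. For the Danzer arrangement,
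its homology at the term $\bigoplus_\alpha H_2(\T^\alpha)$, of total degree
three, is the kernel of $\coker d\to\Lambda_2\Gamma$. This contains the element
$x$ of order two, while $H_3(\T,A)$ is free. The answer is therefore negative.

\end{document}
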